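\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\hh}{{\mathsf h}}
\newcommand{\ee}{{\mathsf e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[The $R_\infty$ property for nilpotent quotients]{The $R_\infty$ property for nilpotent quotients of one-relator groups and of groups of deficiency at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}
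\keywords{Reidemeister number; $R_\infty$ property; lower central series; one-relator group; deficiency; residually finite group.}
\subjclass[2020]{Primary: 20E36; secondary: 20E26, 20F05, 20F18, 20F40.}

\begin{abstract}
The $R_\infty$-nilpotency degree of a group $G$ is the first $c$ for which $G/\gamma_{c+1}(G)$ has the $R_\infty$ property. Dekimpe and Gon\c{c}alves computed it for surface groups. We extend their theorem to all one-relator groups with first Betti number $b\geq 2$. If the relator lies in the $k$-th term of the lower central series but not in the next one, and $k\geq2$, then the degree is at most $2k$, apart from one degenerate case which we also treat. This is sharp for every $k$. For any finitely generated group mapping onto a group of deficiency at least two we obtain the sharp bound $2b$. In particular, all finitely generated large groups have the $R_\infty$ property. Finally, we prove the conjecture of Fel'shtyn and Troitsky for virtually residually torsion free nilpotent groups, and we disprove it in general: there is a finitely generated residually finite group which contains a non-abelian free group and has an automorphism with Reidemeister number $2$.
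\end{abstract}

\maketitle

\section{Introduction}

Given an automorphism $\varphi$ of a group $G$, we let $G$ act on itself by $z\cdot x=zx\varphi(z)^{-1}$. The orbits are the twisted conjugacy classes of $\varphi$, and the Reidemeister number $R(\varphi)$ counts them. This number comes from fixed point theory, for which we refer to \cite{Ji}. When $R(\varphi)=\infty$ for all $\varphi\in\Aut(G)$, one says that $G$ has the $R_\infty$ property. Examples are the non-elementary hyperbolic groups \cite{LL,Fe} and the finitely generated groups with infinitely many ends \cite{FIMSW}. Further families are listed in \cite{FT,So}.

The property can sometimes be seen already in a nilpotent or solvable quotient. We write $\gamma_i(G)$ for the lower central series, $G^{(i)}$ for the derived series, $b_1(G)$ for the first Betti number and
\[ G_c=G/\gamma_{c+1}(G). \]
The symbol $F_n$ is reserved for the free group of rank $n$.

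\begin{definition}[\cite{DG2}]
The $R_\infty$-nilpotency degree $\nu(G)$ is the infimum of those $c$ for which $G_c$ has the $R_\infty$ property. The $R_\infty$-solvability degree is defined in the same way from the quotients $G/G^{(c)}$.
\end{definition}

Dekimpe and Gon\c{c}alves proved the following two results.

\begin{thmA}[\cite{DG1}]
For $n\geq2$ we have $\nu(F_n)=2n$, and the $R_\infty$-solvability degree of $F_n$ is $2$.
\end{thmA}

\begin{thmB}[\cite{DG2}]
Let $g\geq2$, let $\pi_g$ be the orientable surface group of genus $g$ and let $\Gamma_{g+1}$ be the non-orientable surface group of genus $g+1$. Then $\nu(\pi_g)=4$ and $\nu(\Gamma_{g+1})=2g$. The $R_\infty$-solvability degree of $\pi_g$ is $2$.
\end{thmB}

The degree has since been studied for Baumslag--Solitar groups \cite{DG3} and some of their generalizations \cite{SSV1,SSV2}. The work closest to ours is that of Witdouck \cite{Wi}, whose bounds give $\nu(G)\leq 2b_1(G)$ for non-abelian right-angled Artin groups; see also \cite{LW}. These results rely on explicit knowledge of the nilpotent quotients or of their automorphisms. We will see that the bounds in Theorems A and B hold for groups about which no such knowledge is available.

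Let $1\neq r\in F_n$. The \emph{weight} of $r$ is the integer $k$ with $r\in\gamma_k(F_n)\setminus\gamma_{k+1}(F_n)$. If $k=2$, the class of $r$ modulo $\gamma_3(F_n)$ lies in $\bigwedge^2\Z^n$, and we call $r$ \emph{degenerate} when this class has the form $v\wedge w$. Words of any other weight are non-degenerate. Our first result is:

\medskip

{\bf Theorem \ref{onerel}.}
{\it Let $G=\langle x_1,\ldots,x_n\mid r\rangle$, where $r$ has weight $k$, and assume that $b=b_1(G)\geq2$.
\begin{enumerate}
\item If $k=1$, then $G_c$ has the $R_\infty$ property if and only if either $c\geq 2b$, or $c\geq b$ and all automorphisms of $G_c$ have determinant $1$ on $H_1(G;\Q)$.
\item If $k\geq2$ and $r$ is non-degenerate, then $\nu(G)\leq 2k$. For each $k$, equality occurs with arbitrarily large $n$.
\item If $r$ is degenerate and $n\geq3$, then $\nu(G)\leq\max(4,2n-4)$, with equality for $\Z^2*F_{n-2}$. If $r$ is degenerate and $n=2$, then $\nu(G)=\infty$.
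\end{enumerate}}

\medskip

The two values in Theorem B are the extreme cases of (1), and of (2) with $k=2$. For $k\geq2$ we obtain optimal bounds, not the value of $\nu$ for each individual relator. The next result allows any number of relators.

\medskip

{\bf Theorem \ref{general}.}
{\it Let $G$ be a finitely generated group which maps onto a group of deficiency at least two, for instance onto $F_2$, and let $b=b_1(G)$. Then $G/K$ has the $R_\infty$ property for every normal subgroup $K\subseteq\gamma_{2b+1}(G)G^{(2)}$. In particular $\nu(G)\leq 2b$, and the $R_\infty$-solvability degree of $G$ is $2$.}

\medskip

The bound is attained by $F_b$ and by $\Gamma_{b+1}$. The theorem supplies the solvability degree of the non-orientable surface groups, which was not determined in \cite{DG2}. It also implies that every finitely generated large group has the $R_\infty$ property (Corollary \ref{large}).

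Fel'shtyn and Troitsky \cite[Conjecture R]{FT} conjectured that a finitely generated residually finite group without the $R_\infty$ property is virtually solvable. Troitsky \cite{Tr} proved this for groups of finite upper rank. The weaker conjecture that such a group is amenable is recorded in \cite{SV,So}. Nilpotent quotients give a new positive case, and they also lead to a counterexample to both conjectures.

\medskip

{\bf Theorem \ref{rtfn}.}
{\it A finitely generated, virtually residually torsion free nilpotent group has the $R_\infty$ property or is virtually solvable.}

\medskip

{\bf Theorem \ref{counter}.}
{\it There is a $5$-generator group which is residually $($finite nilpotent$)$, contains $F_2$, and has an automorphism $\varphi$ with $R(\varphi)=2$.}

\medskip

Section 2 collects what we need about nilpotent groups. Section 3 deals with deficiency and Section 4 with one-relator groups. The last two theorems are proved in Section 5.

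\section{Preliminaries on automorphisms of nilpotent groups}

We will often use two elementary facts. Let $H$ be a normal subgroup of $G$ with $\varphi(H)=H$. The automorphism induced on $G/H$ has Reidemeister number at most $R(\varphi)$. If $H$ has finite index, then $R(\varphi|_H)\leq[G:H]R(\varphi)$, because a $G$-orbit splits into at most $[G:H]$ orbits of $H$. So $G$ inherits the $R_\infty$ property from a characteristic quotient, and also from a characteristic subgroup of finite index.

For a finitely generated group $G$ we consider the graded Lie algebra
\[ L(G)=\bigoplus_{i\geq1}L_i(G),\qquad L_i(G)=\big(\gamma_i(G)/\gamma_{i+1}(G)\big)\otimes\Q .\]
It is generated by $V=L_1(G)$, which has dimension $b=b_1(G)$. A superscript $\C$ denotes complexification. An automorphism $\varphi$ of $G_c$ induces maps $\varphi_i$ on $L_i(G)$ for $i\leq c$, and their eigenvalues are called the eigenvalues of $\varphi$. Each $\varphi_i$ is an automorphism of a lattice. Hence its eigenvalues are algebraic units, and its determinant on any invariant rational subspace is $\pm1$.

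\begin{lemma}[\cite{Ro,DG1}]\label{crit}
Let $\varphi$ be an automorphism of a finitely generated nilpotent group $N$. Then $R(\varphi)$ is infinite exactly when $\varphi$ has the eigenvalue $1$. If $N$ is torsion free and $R(\varphi)$ is finite, then $R(\varphi)=\prod_i|\det(1-\varphi_i)|$.
\end{lemma}

The semisimple part of $\bigoplus_i\varphi_i$ is again a graded automorphism of $L(G_c)^\C$. By an \emph{eigenbasis} for $\varphi$ we mean a basis $Y_1,\ldots,Y_b$ of $V^\C$ consisting of eigenvectors of this semisimple part. The corresponding eigenvalues are denoted by $\lambda_1,\ldots,\lambda_b$. For a non-zero tuple $d=(d_1,\ldots,d_b)$ of non-negative integers, put $|d|=\sum d_j$ and $\lambda^d=\prod\lambda_j^{d_j}$. A bracket has \emph{multidegree} $d$ if each $Y_j$ occurs in it $d_j$ times. Such brackets are eigenvectors of the semisimple part and they span $L(G_c)^\C$. Therefore:
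\begin{equation}\label{star}
\begin{minipage}{0.85\textwidth}
\it The eigenvalues of $\varphi$ are the numbers $\lambda^d$ with $|d|\leq c$ for which some bracket of multidegree $d$ is non-zero in $L(G)^\C$.
\end{minipage}
\end{equation}

Our lower bounds come from the next two lemmas.

\begin{lemma}\label{generic}
Let $b\geq2$ and $c\geq1$. Let $\Delta$ have finite index in $\SL_b(\Z)$ and let $A_0$ be a rational $b\times b$ matrix of determinant $\varepsilon=\pm1$. Then $A_0\Delta$ contains a matrix whose eigenvalues satisfy
\[ \lambda^d=\pm1,\quad |d|\leq c\quad\Longrightarrow\quad d_1=\cdots=d_b .\]
\end{lemma}

\begin{proof}
The product of the $\lambda^{2d}-1$, over all non-constant $d$ with $|d|\leq c$, is symmetric in the eigenvalues. So it is a polynomial in the matrix entries. It does not vanish at $\diag(p_1,\ldots,p_{b-1},\varepsilon/(p_1\cdots p_{b-1}))$, where the $p_j$ are distinct primes, and this matrix lies in $A_0\SL_b(\C)$. As $\Delta$ contains a non-trivial power of each elementary matrix, $A_0\Delta$ is Zariski dense in $A_0\SL_b(\C)$. The lemma follows.
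\end{proof}

\begin{lemma}\label{lift}
Let $N$ be a finitely generated nilpotent group such that $L(N)$ is a free nilpotent Lie algebra of rank $b$. In a suitable basis of $V$, the image of $\Aut(N)$ in $\GL(V)$ contains a subgroup of finite index of $\SL_b(\Z)$.
\end{lemma}

\begin{proof}
Let $T$ be the torsion subgroup of $N$. Choose $y_1,\ldots,y_b\in N/T$ projecting to a basis of $V$. By the assumption on $L(N)$, they freely generate a free nilpotent group $M$ with the same rational Malcev completion as $N/T$. Let $\delta_q$ be the automorphism of this completion with $\delta_q(y_j)=y_j^q$. For a fixed $g$, the Malcev coordinates of $\delta_q(g)$ with respect to $M$ are rational polynomials in $q$ without constant term. Applying this to generators of $N/T$, we find $q\geq1$ with $\delta_q(N/T)\subseteq M$.

Take a finite quotient $Q$ of $N$ into which $T$ injects. Then $N$ embeds in $M\times Q$, with finite index since the Hirsch lengths agree. The group $\Aut(M)$ permutes the finitely many subgroups of $M\times Q$ of this index, so a finite index subgroup of $\Aut(M)$ preserves $N$. Finally, $\Aut(M)$ maps onto $\GL_b(\Z)$.
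\end{proof}

\section{Groups of deficiency at least two}

A group has deficiency at least two if it has a presentation with $n$ generators and $m\leq n-2$ relators. To use \eqref{star} we must show that certain brackets survive in $L(G)$, without having a presentation of this Lie algebra. We do so by mapping to the Lie algebra ${\mathfrak a}=\C\hh\oplus\C\ee$, where
\[ \hh=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \ee=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad[\hh,\ee]=\ee .\]
The representations below are formal versions of the affine representations familiar from the theory of Alexander modules. We identify $\Hom(G,\C)$ with the dual of $V^\C$.

\begin{lemma}\label{affine}
Suppose that $G$ has a presentation with $n$ generators and $m$ relators. For each $\alpha\in\Hom(G,\C)$ there is a subspace $Z_\alpha\subseteq\Hom(G,\C)$ of dimension at least $n-m$ such that, for all $\beta\in Z_\alpha$, the map $v\mapsto\alpha(v)\hh+\beta(v)\ee$ on $V^\C$ extends to a Lie algebra morphism $L(G/G^{(2)})^\C\to{\mathfrak a}$.
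\end{lemma}

\begin{proof}
Let $P=\C[[s]]$. Given $z=(z_1,\ldots,z_n)\in P^n$, send the generator $x_j$ to
\[ \begin{pmatrix}\exp(s\alpha(x_j))&sz_j\\0&1\end{pmatrix}.\]
Each relator is then sent to $1+s\ell(z)\ee$ for some $P$-linear form $\ell$. Let $Z$ be the common kernel of these $m$ forms. Since $P$ is a principal ideal domain and $P^n/Z$ is torsion free, $Z$ is a direct summand of $P^n$, of rank at least $n-m$. So its reduction modulo $s$ has dimension at least $n-m$.

Each $z\in Z$ gives a morphism $\eta$ from $G$ to the metabelian group $1+s{\mathfrak a}[[s]]$. We have $\eta(g)\equiv1+s(\alpha(g)\hh+\beta(g)\ee)$ modulo $s^2$, where $\beta\in\Hom(G,\C)$ and $\beta(x_j)=z_j(0)$. Let $Z_\alpha$ be the space of these $\beta$. The group commutator of $1+s^iX$ and $1+s^jY$ is congruent to $1+s^{i+j}[X,Y]$ modulo $s^{i+j+1}$. Hence $\eta(\gamma_i(G))\subseteq1+s^i{\mathfrak a}[[s]]$, and taking the coefficient of $s^i$ in degree $i$ defines the required morphism.
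\end{proof}

\begin{lemma}\label{bracket}
Let $Y_1,\ldots,Y_q$ be elements of a complex Lie algebra. Suppose that some morphism to ${\mathfrak a}$ sends $Y_j$ to $\alpha_j\hh+\beta_j\ee$, where all $\alpha_j\neq0$ and $(\beta_j)$ is not a multiple of $(\alpha_j)$. Then for any $d_1,\ldots,d_q\geq1$ there is a non-zero bracket of these elements in which each $Y_j$ occurs $d_j$ times.
\end{lemma}

\begin{proof}
Some $[Y_i,Y_j]$ is sent to a non-zero multiple of $\ee$. Bracket it successively with all remaining entries. Bracketing with $Y_l$ multiplies the image by $-\alpha_l\neq0$.
\end{proof}

\begin{corollary}\label{support}
Suppose that $G$ has a presentation with $n$ generators and $m$ relators, and let $\delta=b_1(G)-n+m$. Let $\varphi\in\Aut(G_c)$. If $|d|\leq c$ and $d$ has at least $\delta+2$ non-zero entries, then $\lambda^d$ is an eigenvalue of $\varphi$.
\end{corollary}

\begin{proof}
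Define $\alpha$ by $\alpha(Y_j)=1$ for all $j$. As $Z_\alpha$ has codimension at most $\delta$, its restriction to the span of the $Y_j$ with $d_j\neq0$ has dimension at least $2$. So some $\beta\in Z_\alpha$ is not constant on these $Y_j$. Now apply Lemma \ref{bracket} and \eqref{star}.
\end{proof}

In the next theorem the kernel of the given epimorphism need not be invariant under any automorphism. What replaces invariance is the fact that the epimorphism is defined over $\Q$.

\begin{theorem}\label{general}
Let $G$ be a finitely generated group which maps onto a group of deficiency at least two, and let $b=b_1(G)$. Then $G/K$ has the $R_\infty$ property for every normal subgroup $K\subseteq\gamma_{2b+1}(G)G^{(2)}$. In particular $\nu(G)\leq 2b$, and the $R_\infty$-solvability degree of $G$ is $2$.
\end{theorem}

\begin{proof}
Put $M=G/G^{(2)}$. As $M_{2b}$ is a characteristic quotient of $G/K$, it suffices to show that any $\varphi\in\Aut(M_{2b})$ has the eigenvalue $1$.

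Let $H$ be the quotient of deficiency at least two and let $p:V^\C\to L_1(H)^\C$ be the induced surjection. Let $W$ be the sum of those generalized eigenspaces of $\varphi_1$ on which $p$ is not identically zero. Both $p$ and $\varphi_1$ are defined over $\Q$, so the automorphisms of the field $\C$ permute these eigenspaces. Thus the determinant of $\varphi_1$ on $W$ is rational. Being an algebraic unit, it equals $\pm1$.

A complex vector space is spanned by the complement of any proper subspace. So we can choose an eigenbasis in which $Y_1,\ldots,Y_q$ span $W$ and $p(Y_j)\neq0$ for all $j\leq q$. These $p(Y_j)$ span $L_1(H)^\C$. Choose $\alpha\in\Hom(H,\C)$ vanishing on none of them. By Lemma \ref{affine}, applied to $H$, there is a $\beta\in Z_\alpha$ which is not a multiple of $\alpha$. The composite
\[ L(M)^\C\to L(H/H^{(2)})^\C\to{\mathfrak a}\]
satisfies the hypothesis of Lemma \ref{bracket}. Hence $L_{2q}(M)^\C$ contains a non-zero bracket in which each of $Y_1,\ldots,Y_q$ occurs twice. Since $2q\leq2b$, the number $(\lambda_1\cdots\lambda_q)^2=1$ is an eigenvalue of $\varphi$.

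For the last statement, note that inversion on $G/G^{(1)}$ has finite Reidemeister number.
\end{proof}

Recall that a group is \emph{large} if a subgroup of finite index maps onto $F_2$.

\begin{corollary}\label{large}
Every finitely generated large group has the $R_\infty$ property.
\end{corollary}

\begin{proof}
A finite index subgroup mapping onto $F_2$ contains a characteristic subgroup of finite index of the whole group. The latter maps onto a finite index subgroup of $F_2$, so Theorem \ref{general} applies to it.
\end{proof}

\begin{remark}
A finitely generated Coxeter group is large unless it is virtually abelian \cite{MV}, and the infinite virtually abelian ones have the $R_\infty$ property \cite{So}. So all infinite finitely generated Coxeter groups have the $R_\infty$ property. The previously known cases are listed in \cite{So}.
\end{remark}

\section{One-relator groups}

Throughout this section $G=\langle x_1,\ldots,x_n\mid r\rangle$, where $r$ has weight $k$, and $b=b_1(G)\geq2$. So $b=n-1$ if $k=1$, and $b=n$ otherwise.

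\begin{lemma}\label{weightone}
Let $k=1$. Then $G_c$ has the $R_\infty$ property if and only if either $c\geq2b$, or $c\geq b$ and $\det\varphi_1=1$ for all $\varphi\in\Aut(G_c)$.
\end{lemma}

\begin{proof}
The presentation complex has trivial second homology, so $H_2(G;\Q)=0$. By Stallings' theorem \cite{St}, a morphism which is bijective on $H_1(-;\Q)$ and surjective on $H_2(-;\Q)$ induces an isomorphism on $L$. Applying this to a suitable morphism $F_b\to G$, we see that $L(G)$ is free of rank $b$. By \eqref{star}, $\det\varphi_1$ is an eigenvalue of $\varphi$ when $c\geq b$, and $(\det\varphi_1)^2=1$ is one when $c\geq2b$. So the condition is sufficient.

Suppose that it fails. Then either $c<b$, and we put $A_0=1$, or $c<2b$ and some automorphism of $G_c$ induces a matrix $A_0$ of determinant $-1$ on $V$. Let $\Delta$ be the subgroup given by Lemma \ref{lift}. The matrix in $A_0\Delta$ given by Lemma \ref{generic} is induced by an automorphism of $G_c$, and it satisfies $\lambda^d\neq1$ whenever $|d|\leq c$. This automorphism has finite Reidemeister number.
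\end{proof}

Now let $k\geq2$ and let $\rho\neq0$ be the class of $r$ in $L_k(F_n)$. The normal closure of $r$ lies in $\langle r\rangle\gamma_{k+1}(F_n)$, so
\[ L_i(G)=L_i(F_n)\ \mbox{ for }i<k,\qquad L_k(G)=L_k(F_n)/\Q\rho .\]
Let $\varphi\in\Aut(G_c)$ with $c\geq k$. The automorphism of the free Lie algebra $L(F_n)$ determined by $\varphi_1$ preserves $\Q\rho$, so it multiplies $\rho$ by some $\varepsilon=\pm1$. Its semisimple part does the same. Decompose $\rho$ according to the multidegree in an eigenbasis. Then
\begin{equation}\label{components}
\lambda^d=\varepsilon\quad\mbox{whenever $\rho$ has a non-zero component of multidegree $d$.}
\end{equation}
Each such $d$ has at least two non-zero entries. Let $W$ be the smallest subspace of $V^\C$ with $\rho\in W^{\otimes k}$. It is defined over $\Q$ and is invariant under $\varphi_1$, so $\varphi_1$ has determinant $\pm1$ on it. Note that $r$ is degenerate exactly when $k=\dim W=2$.

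\begin{lemma}\label{upper}
If $k\geq2$ and $r$ is non-degenerate, then $G_{2k}$ has the $R_\infty$ property.
\end{lemma}

\begin{proof}
Let $\varphi\in\Aut(G_{2k})$. We look for the eigenvalue $1$.

\medskip

{\bf Case 1:} $\rho$ involves at least three of the $Y_j$. Every component of $\rho$ involves at least two of them. So there are components of multidegrees $d$ and $d'$, possibly equal, such that $d+d'$ has at least three non-zero entries. We have $|d+d'|=2k$, and $\lambda^{d+d'}=\varepsilon^2=1$ by \eqref{components}. Corollary \ref{support} applies with $\delta=1$.

\medskip

{\bf Case 2:} $\rho$ involves only two of the $Y_j$, say $Y_1$ and $Y_2$. These span $W$, so $\lambda_1\lambda_2=\pm1$ and $k\geq3$. If $\lambda_1\lambda_2=1$, we use that $[Y_1,Y_2]\neq0$ in $L_2(G)^\C$.

Let $\lambda_1\lambda_2=-1$. As $\lambda_1+\lambda_2$ is rational, both numbers are real. If $|\lambda_1|=1$, one of them equals $1$. So assume that $|\lambda_1|\neq1$. Then \eqref{components} forces $\rho$ to have bidegree $(k/2,k/2)$ in $Y_1,Y_2$, and $k$ is even. If $k\geq6$, then $[[[Y_1,Y_2],Y_1],Y_2]$ is non-zero in $L_4(G)^\C=L_4(F_n)^\C$ and gives the eigenvalue $1$.

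There remains $k=4$. The complex Malcev Lie algebra of $G_8$ is ${\mathfrak f}/{\mathfrak r}$, where ${\mathfrak f}$ is free nilpotent of rank $n$ and class $8$, and the ideal ${\mathfrak r}$ is generated by $\log r$. Let $\xi$ be the semisimple part of the automorphism of ${\mathfrak f}/{\mathfrak r}$ induced by $\varphi$. It has the same eigenvalues as $\varphi$. Lift the $Y_j$ first to eigenvectors of $\xi$ and then to ${\mathfrak f}$, keeping their names. They freely generate ${\mathfrak f}$, and the automorphism $Y_j\mapsto\lambda_jY_j$ covers $\xi$.

Setting $Y_j=0$ for $j>2$ gives an invariant quotient ${\mathfrak f}'/{\mathfrak r}'$. Here ${\mathfrak f}'$ is free nilpotent on $Y_1,Y_2$, and ${\mathfrak r}'$ is generated by one element with lowest term $\rho$. The line ${\mathfrak r}'/[{\mathfrak f}',{\mathfrak r}']\cong\C\rho$ has eigenvalue $(\lambda_1\lambda_2)^2=1$. By semisimplicity and nilpotency, the ideal ${\mathfrak r}'$ is generated by a fixed vector $\rho'\in\gamma_4({\mathfrak f}')$.

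The fixed space of ${\mathfrak f}'$ consists of the bidegrees $(2,2)$ and $(4,4)$, so it has dimension $1+8$ by Witt's formula. The fixed space of ${\mathfrak r}'$ is spanned by $\rho'$ and the six elements obtained by bracketing $\rho'$ twice with $Y_1$ and twice with $Y_2$, in some order. As $9>7$, the automorphism $\xi$ has the eigenvalue $1$.
\end{proof}

The bound is attained by analogues of the orientable surface groups in every weight.

\begin{lemma}\label{sharp}
For each $k\geq2$ there is a word $w\in F_k$ of weight $k$ such that, for all $g\geq2$, the group
\[ \langle x_{ij}\ (1\leq i\leq g,\ 1\leq j\leq k)\mid w(x_{11},\ldots,x_{1k})\cdots w(x_{g1},\ldots,x_{gk})\rangle \]
has $R_\infty$-nilpotency degree $2k$. For $k=2$ one can take $w=[x_1,x_2]$.
\end{lemma}

\begin{proof}
By Lemma \ref{generic} there is an $A\in\GL_k(\Z)$ of determinant $-1$ such that $\lambda^d=\pm1$ with $|d|<2k$ only happens for $d=(1,\ldots,1)$. Lift $A$ to $\psi\in\Aut(F_k)$. It acts on the free abelian group $\gamma_k(F_k)/\gamma_{2k}(F_k)$. By \eqref{star}, the eigenvalue $-1$ occurs on this group but not on its subgroup $\gamma_{k+1}(F_k)/\gamma_{2k}(F_k)$. An integral eigenvector therefore gives a word $w$ of weight $k$ with
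\[ \psi(w)\equiv w^{-1}\pmod{\gamma_{2k}(F_k)} .\]
For $k=2$, Nielsen's classical theorem says that $\psi([x_1,x_2])$ is conjugate to $[x_1,x_2]^{-1}$. So we can take $w=[x_1,x_2]$ after changing $\psi$ by an inner automorphism.

Let $r$ be the relator in the statement and $G$ the group it defines. Apply $\psi$ to each of the $g$ sets of variables. Since $\gamma_k/\gamma_{2k}$ is abelian, the resulting automorphism of $F_{gk}$ inverts $r$ modulo $\gamma_{2k}(F_{gk})$. So it induces an automorphism of $G_{2k-1}$. Its eigenvalues are products of fewer than $2k$ eigenvalues of $A$, and none of these is $1$. Hence $\nu(G)\geq2k$. As $r$ is non-degenerate of weight $k$, Lemma \ref{upper} gives equality.
\end{proof}

\begin{lemma}\label{degenerate}
Let $r$ be degenerate. If $n=2$, then $\nu(G)=\infty$. If $n\geq3$, then $\nu(G)\leq\max(4,2n-4)$, with equality for $r=[x_1,x_2]$.
\end{lemma}

\begin{proof}
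If $n=2$, then $L(G)=V$ is abelian. By Lemmas \ref{lift} and \ref{generic}, each $G_c$ has an automorphism without the eigenvalue $1$.

Let $n\geq3$, $c=\max(4,2n-4)$ and $\varphi\in\Aut(G_c)$. Choose an eigenbasis with $Y_1,Y_2\in W$. Then $[Y_1,Y_2]=0$ in $L(G)^\C$, and both $\lambda_1\lambda_2$ and $\lambda_3\cdots\lambda_n$ are $\pm1$. If $n=3$, one of $\lambda_3$, $\lambda_1\lambda_2\lambda_3$ and $\lambda_1\lambda_2\lambda_3^2$ equals $1$, and all three are eigenvalues by Corollary \ref{support}.

If $n\geq4$, define $\alpha$ by $\alpha(Y_j)=1$ for all $j$. The relation $[Y_1,Y_2]=0$ places $Z_\alpha$ inside the hyperplane $\beta(Y_1)=\beta(Y_2)$. Since $\dim Z_\alpha\geq n-1$, it is the whole hyperplane, and so it contains a $\beta$ with $\beta(Y_3)\neq\beta(Y_4)$. Lemma \ref{bracket}, applied to $Y_3,\ldots,Y_n$, gives the eigenvalue $(\lambda_3\cdots\lambda_n)^2=1$.

Finally let $G=\Z^2*F_{n-2}$. Take $B\in\GL_{n-2}(\Z)$ of determinant $-1$ as in Lemma \ref{generic}, or $B=(-1)$ if $n=3$, with eigenvalues $\lambda_3,\ldots,\lambda_n$. Take $A\in\SL_2(\Z)$ with eigenvalues $\lambda_1$ and $\lambda_2=\lambda_1^{-1}$, where $\lambda_1$ is so large that $\lambda^d=1$ and $|d|\leq c$ imply $d_1=d_2$. Some automorphism of $G$ induces $\diag(A,B)$. If $\lambda^d=1$ and $|d|\leq c$, then $d_3=\cdots=d_n$ is even. For a non-zero bracket of multidegree $d$ this common value must be positive, and for $n=3$ we also need $d_1=d_2>0$. Thus $|d|\geq c$, and the automorphism induced on $G_{c-1}$ does not have the eigenvalue $1$.
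\end{proof}

Together, these four lemmas give the following theorem.

\begin{theorem}\label{onerel}
Let $G=\langle x_1,\ldots,x_n\mid r\rangle$, where $r$ has weight $k$, and assume that $b=b_1(G)\geq2$.
\begin{enumerate}
\item If $k=1$, then $G_c$ has the $R_\infty$ property if and only if either $c\geq 2b$, or $c\geq b$ and all automorphisms of $G_c$ have determinant $1$ on $H_1(G;\Q)$.
\item If $k\geq2$ and $r$ is non-degenerate, then $\nu(G)\leq 2k$. For each $k$, equality occurs with arbitrarily large $n$.
\item If $r$ is degenerate and $n\geq3$, then $\nu(G)\leq\max(4,2n-4)$, with equality for $\Z^2*F_{n-2}$. If $r$ is degenerate and $n=2$, then $\nu(G)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
We did not use Theorem B, and we can now recover it. Lemma \ref{sharp} with $k=2$ says that $\nu(\pi_g)=4$. The relator $x_1^2\cdots x_{g+1}^2$ of $\Gamma_{g+1}$ is fixed by the automorphism $x_1\mapsto x_1^2x_2x_1^{-2}$, $x_2\mapsto x_1$, $x_j\mapsto x_j$ $(j>2)$. This has determinant $-1$ on $V$, so $\nu(\Gamma_{g+1})=2g$ by $(1)$.
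\end{remark}

\section{Residually nilpotent groups}

\subsection{The torsion free case}
The first lemma is Shalev's variant \cite{Sh} of Kreknin's theorem \cite{Kr}. We repeat their argument because our automorphism may have infinite order.

\begin{lemma}\label{kreknin}
Let ${\mathfrak g}$ be a finite dimensional complex Lie algebra with an automorphism having $q$ distinct eigenvalues, none of them equal to $1$. Then ${\mathfrak g}^{(2^q-1)}=0$.
\end{lemma}

\begin{proof}
The eigenvalues generate a finitely generated abelian group with cyclic torsion subgroup, and such a group embeds in $\R/\Z$. So the generalized eigenspaces grade ${\mathfrak g}$ by $\R/\Z$, with degrees $0<\theta_1<\cdots<\theta_q<1$. For a graded subalgebra ${\mathfrak m}$, let ${\mathfrak m}_{>j}$ be the subalgebra generated by its components of degrees $\theta_i$ with $i>j$. It suffices to show that ${\mathfrak m}^{(2^j-1)}\subseteq{\mathfrak m}_{>j}$ for all ${\mathfrak m}$ and all $j\leq q$.

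This is clear for $j=0$. Assume it for $j-1$ and put ${\mathfrak n}={\mathfrak m}^{(2^{j-1})}\subseteq[{\mathfrak m}_{>j-1},{\mathfrak m}_{>j-1}]$. An element of ${\mathfrak n}$ of degree $\theta_j$ is a sum of brackets $[u,v]$ of homogeneous elements of ${\mathfrak m}$ with $\deg v\geq\theta_j$. Then $\deg u+\deg v=\theta_j+1$, so both degrees exceed $\theta_j$. Hence ${\mathfrak n}_{>j-1}\subseteq{\mathfrak m}_{>j}$. Applying the induction hypothesis to ${\mathfrak n}$ finishes the proof.
\end{proof}

\begin{lemma}\label{derived}
Let $N$ be a finitely generated torsion free nilpotent group with an automorphism $\varphi$ such that $R=R(\varphi)$ is finite. Then the derived length of $N$ is bounded in terms of $R$ and $b=b_1(N)$ only.
\end{lemma}

\begin{proof}
The eigenvalues of $\varphi_1$ generate a number field $K$ of degree at most $b!$. Let $S$ consist of the infinite places of $K$ and the primes dividing $R$, so that $|S|\leq b!(1+\log_2R)$. Each eigenvalue $\mu$ of $\varphi$ is a unit of $K$, and $1-\mu$ divides $R$ by Lemma \ref{crit}. Thus $(\mu,1-\mu)$ is a solution of $x+y=1$ in $S$-units. By Evertse's theorem \cite{Ev}, this equation has at most $3\cdot7^{[K:\Q]+2|S|}$ solutions. Now apply Lemma \ref{kreknin} to the complex Malcev Lie algebra of $N$, which has the same derived length as $N$.
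\end{proof}

\begin{theorem}\label{rtfn}
A finitely generated, virtually residually torsion free nilpotent group has the $R_\infty$ property or is virtually solvable.
\end{theorem}

\begin{proof}
Suppose that $R(\varphi)<\infty$. Take a characteristic subgroup $H$ of finite index which is residually torsion free nilpotent. Then $R(\varphi|_H)<\infty$. The quotient of $H_c$ by its torsion subgroup has first Betti number $b_1(H)$, and it has an automorphism with Reidemeister number at most $R(\varphi|_H)$. By Lemma \ref{derived}, its derived length is bounded independently of $c$. As $H$ embeds in the product of these quotients, $H$ is solvable.
\end{proof}

\subsection{A counterexample in the general case}
The construction uses three known devices: the embedding of a countable group in a wreath product by functions with sparse support \cite{NN,Ha}, diagonal products of finite groups \cite{Ne}, and automorphisms of wreath products which invert the shift \cite{GW}. We first build the group in which the functions take their values.

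Let $\tau=(1+\sqrt5)/2$ and let $O=\Z[\tau]\cong\Z^2$. The point of this choice is that $\tau$, $1-\tau$ and $1-\tau^2$ are all units of $O$. Let $E$ be a real vector space of countably infinite dimension and consider the group of power series
\[ U=1+s\End(E)[[s]] .\]
Let $\sigma$ be its automorphism given by $s\mapsto\tau s$. The next proof combines the Whitehead lemma with the Eilenberg swindle.

\begin{lemma}\label{generation}
The group $U$ is generated, as an abstract group, by the elements $\exp(sy)$ with $y\in\End(E)$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup they generate. Choose any isomorphism $E\cong E\oplus E\oplus E$. Then elements of $U$ become $3\times3$ matrices over $P=\End(E)[[s]]$. We write $e_{ij}(x)$ for the elementary matrices. Note that $e_{ij}(sy)\in H$ for $y\in\End(E)$.

Any $x=\sum_jx_js^j\in P$ equals $X\exp(sD)Y$ for some $X,D,Y\in\End(E)$. To see this, identify $E$ with $\bigoplus_{j\geq0}E$, let $Y$ be the inclusion of the summand $0$, let $D$ be the shift, and let $X$ be $j!\,x_j$ on the summand $j$. Conjugating $e_{32}(sY)$ by $\diag(1,1,\exp(sD))$ gives $e_{32}(s\exp(sD)Y)\in H$. Taking the commutator with $e_{13}(sX)$ gives $e_{12}(s^2x)\in H$. It follows that $e_{ij}(sP)\subseteq H$ for all $i\neq j$.

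By Gaussian elimination, every element of $U$ is a product of such matrices and a diagonal matrix. By symmetry, it remains to show that $\diag(g,1,1)\in H$ for $g\in1+sP$. After multiplying by a generator we may assume that $g=1+sz$ with $z\in sP$. Gaussian elimination turns
\[ e_{12}(s)e_{21}(z)=\begin{pmatrix}g&s&0\\z&1&0\\0&0&1\end{pmatrix}\]
into $\diag(g,g^{-1},1)$. So this last matrix lies in $H$, for every $g\in1+s^2P$ and every choice of the isomorphism $E\cong E^3$. Splitting the second summand into infinitely many copies of $E$, we have
\[ \diag(g,1,1)=\diag(g\,;\,g^{-1},g,g^{-1},\ldots;\,1)\cdot\diag(1\,;\,g,g^{-1},g,\ldots;\,1).\]
After regrouping the summands, each factor has the form $\diag(h,h^{-1},1)$ with $h\equiv1$ modulo $s^2$. So both factors lie in $H$.
\end{proof}

\begin{lemma}\label{lamp}
There are a countable subgroup $\Lambda\subseteq U$ with $\sigma(\Lambda)=\Lambda$ and morphisms $a_m:O\to\Lambda$ $(m\geq1)$ with the following properties.
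\begin{enumerate}
\item The subgroups $a_m(O)$ generate $\Lambda$, and $\sigma(a_m(u))=a_m(\tau u)$.
\item The group $\Lambda^{(1)}$ contains $F_2$, and $\sigma$ and $\sigma^2$ both have Reidemeister number $1$ on $\Lambda^{(1)}$.
\item For each $i\geq1$ there are a prime $p_i>2^{i+2}$ and a finite $p_i$-group $P_i$ which is a quotient of $\langle a_1(O),\ldots,a_i(O)\rangle$ by a $\sigma$-invariant subgroup, such that $\sigma^2$ has no non-trivial fixed point in $P_i$. Each non-trivial element of $\Lambda$ has a non-trivial image in $P_i$ for all large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in U$ and $l\in\{1,2\}$. The equation $x=g\sigma^l(x)$ has a solution $x\in U$. Indeed, its coefficients are found recursively from $x_0=1$ and
\[ (1-\tau^{lj})x_j=\sum_{i<j}\tau^{li}g_{j-i}x_i .\]
To $y\in\End(E)$ we attach the morphism $O\to U$, $u\mapsto\exp(usy)$. Start with the two elements $y$ for which $\exp(sy)$ is $e_{12}(s)$ or $e_{21}(s)$. These two matrices generate a free group, as one sees by putting $s=2$. Given a countable set of elements $y$, consider the countable group generated by the attached copies of $O$. For each $g$ in this group and for $l=1,2$, write the solution $x$ as a finite product of exponentials, using Lemma \ref{generation}. Add the endomorphisms that occur to our set. Iterating this and taking the union, we obtain $y_1,y_2,\ldots$, morphisms $a_m(u)=\exp(usy_m)$, and a group $\Lambda\supseteq F_2$ satisfying (1). Every element of $\Lambda$ has the form $x\sigma^l(x)^{-1}$ with $x\in\Lambda$, both for $l=1$ and for $l=2$.

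On $\Lambda/\Lambda^{(1)}$ we have $\sigma^2=\sigma+1$, so $1-\sigma$ and $1-\sigma^2$ are invertible there. Hence $x\sigma^l(x)^{-1}\in\Lambda^{(1)}$ implies $x\in\Lambda^{(1)}$. As $F_2^{(1)}$ contains a copy of $F_2$, this proves (2).

Let $Q_i$ be the image of $\langle a_1(O),\ldots,a_i(O)\rangle$ modulo $s^{i+1}$. This group is finitely generated, torsion free and nilpotent. Since $\tau^{2j}\neq1$ for $j\geq1$, the map $\sigma^2$ has no non-trivial fixed point in $Q_i$, and hence none in its rational Malcev completion. So it does not have the eigenvalue $1$, and its Reidemeister number $R_i$ on $Q_i$ is finite. Choose a prime $p_i>\max(R_i,2^{i+2})$.

Enumerate $\Lambda=\{g_1,g_2,\ldots\}$. A finitely generated torsion free nilpotent group is residually a finite $p$-group for every $p$ \cite{Gr}. So we can choose $P_i=Q_i/Q_i^{q}$, with $q$ a power of $p_i$, in such a way that those of $g_1,\ldots,g_i$ which define non-trivial elements of $Q_i$ survive in $P_i$. This gives the last assertion of (3).

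The twisted conjugacy classes of $\sigma^2$ in $P_i$ are orbits of a $p_i$-group. If there were more than one, each would have at most $|P_i|/p_i$ elements, and so there would be at least $p_i>R_i$ of them. This is impossible. So there is just one class, which for a finite group means that there is no non-trivial fixed point.
\end{proof}

We now consider the wreath products
\[ W_\infty=\Lambda^{\Z}\rtimes\Z,\qquad W_i=P_i^{\Z/p_i}\rtimes\Z/p_i ,\]
where $\Lambda^\Z$ consists of all functions $\Z\to\Lambda$. In each of them the generator $t$ of the cyclic group acts by $(tft^{-1})(x)=f(x-1)$. Each of them has an automorphism $\psi$ with
\[ \psi(t)=t^{-1},\qquad \psi(f)(x)=\sigma(f(-x)).\]
For $u\in O$ define functions $f_u$ and $f'_u$ by $f_u(2^m)=f'_u(-2^m)=a_m(u)$, all other values being $1$. Here $m\geq1$ in $W_\infty$, and $1\leq m\leq i$ in $W_i$. Then $\psi(f_u)=f'_{\tau u}$ and $\psi(f'_u)=f_{\tau u}$.

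Let $\Phi=O*O'*\langle t\rangle$, where $O'$ is a second copy of $O$ and $t$ has infinite order. This group has five generators. Let $\varphi$ be its automorphism $u\mapsto(\tau u)'$, $u'\mapsto\tau u$, $t\mapsto t^{-1}$. For $i\leq\infty$, the assignment $u\mapsto f_u$, $u'\mapsto f'_u$, $t\mapsto t$ defines a morphism $\kappa_i:\Phi\to W_i$ with $\kappa_i\varphi=\psi\kappa_i$.

\begin{lemma}\label{limit}
The group $\bar G=\kappa_\infty(\Phi)$ contains $F_2$, and $\psi$ has Reidemeister number $2$ on $\bar G$.
\end{lemma}

\begin{proof}
Write $\bar G=B\rtimes\langle t\rangle$, where $B$ is generated by the shifts of the abelian groups $\{f_u\}$ and $\{f'_u\}$. Let $D$ be the group of finitely supported functions $\Z\to\Lambda^{(1)}$. We claim that $B^{(1)}=D$.

A non-zero integer can be written as $2^m-2^l$ in at most one way, and as $2^m+2^l$ in finitely many ways. So the supports of two different shifted groups have finite intersection, and $B^{(1)}\subseteq D$. Conversely, let $x\in\Z$ and $m\neq l$. Shift $f_u$ so that $2^m$ moves to $x$, and shift $f_v$ so that $2^l$ moves to $x$. The two supports meet only in $x$. So the commutator is supported at $x$, with value $[a_m(u),a_l(v)]$. These values normally generate $\Lambda^{(1)}$ in $\Lambda$, and evaluation at $x$ maps $B$ onto $\Lambda$. This proves the claim. In particular $\bar G$ contains $F_2$.

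Twisted conjugation preserves the parity of the exponent of $t$, and twisted conjugation by $t$ maps $Bt^j$ onto $Bt^{j+2}$. So it suffices to show that each $Bt^j$ lies in one class. This follows once the automorphism $\theta(f)=t^j\psi(f)t^{-j}$ of $B$ has $R(\theta)=1$. Explicitly, $\theta(f)(x)=\sigma(f(j-x))$.

The map $\theta^2$ replaces $u$ by $\tau^2u$ in each generator of $B$. As $1-\tau^2$ is a unit, $1-\theta^2$ is surjective on the abelian group $B/D$, and hence so is $1-\theta$. Thus every element of $B$ is $\theta$-conjugate to some $f\in D$.

We solve $f=z\theta(z)^{-1}$ with $z\in D$ separately on each orbit $\{x,x'\}$ of the reflection $x'=j-x$. On orbits where $f$ is trivial we take $z$ trivial. If $x=x'$, the equation is $z(x)\sigma(z(x))^{-1}=f(x)$. If $x\neq x'$, it is equivalent to
\[ z(x)\sigma^2(z(x))^{-1}=f(x)\sigma(f(x')),\qquad z(x')=f(x')\sigma(z(x)).\]
In both cases Lemma \ref{lamp}(2) gives a solution in $\Lambda^{(1)}$.
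\end{proof}

\begin{lemma}\label{converge}
Let $w\in\Phi$. For all sufficiently large $i$, we have $\kappa_i(w)=1$ if and only if $\kappa_\infty(w)=1$.
\end{lemma}

\begin{proof}
If the exponent sum of $t$ in $w$ is non-zero, this holds because $p_i\to\infty$. Otherwise $w$ is a product of conjugates of elements of $O\cup O'$ by powers $t^j$ with $|j|\leq\ell$, for some $\ell$. Let $w_\infty=\kappa_\infty(w)\in\Lambda^\Z$. Let $w_i\in\Lambda^\Z$ be given by the same product, with $a_m$ replaced by the trivial morphism for all $m>i$.

Assume that $2^i>2\ell$. All factors of $w_i$ are supported in $[-2^i-\ell,2^i+\ell]$, and this interval injects into $\Z/p_i$. So $\kappa_i(w)=1$ exactly when all values of $w_i$ have trivial image in $P_i$. If the interval $[x-\ell,x+\ell]$ contains no point $\pm2^m$ with $m>i$, then $w_i(x)=w_\infty(x)$. If it does contain such a point, it contains none with $m\leq i$, and $w_i(x)=1$.

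Hence $w_\infty=1$ implies $\kappa_i(w)=1$. On the other hand, if $w_\infty(x)\neq1$ for some $x$, then $w_i(x)=w_\infty(x)$ for large $i$, and this element survives in $P_i$ for large $i$ by Lemma \ref{lamp}(3).
\end{proof}

\begin{theorem}\label{counter}
There is a $5$-generator group which is residually $($finite nilpotent$)$, contains $F_2$, and has an automorphism $\varphi$ with $R(\varphi)=2$.
\end{theorem}

\begin{proof}
Let $G$ be the image of $\Phi$ in $\prod_{i<\infty}W_i$, and denote the induced automorphism of $G$ again by $\varphi$. Each $W_i$ is a finite $p_i$-group, so $G$ is residually (finite nilpotent). By Lemma \ref{converge}, $\kappa_\infty$ induces an epimorphism $G\to\bar G$ whose kernel $K$ lies in $\bigoplus_iW_i$. As $\bar G$ contains $F_2$, so does $G$.

Let $i<\infty$. Since $p_i$ is odd, a fixed point of $\psi$ in $W_i$ lies in the base group. There $\psi^2$ acts as $\sigma^2$ on each coordinate, so the fixed point is trivial by Lemma \ref{lamp}(3). The twisted action of the finite group $W_i$ on itself therefore has a free orbit, which must be all of $W_i$. It follows, coordinate by coordinate, that the twisted action of $G$ on itself is free.

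The group $K$ is the union of the finite groups $K(j)=K\cap(W_1\times\cdots\times W_j)$, which are normal in $G$ and invariant under $\varphi$. For $g\in G$, the map $z\mapsto zg\varphi(z)^{-1}$ sends $K(j)$ injectively into $K(j)g$, and hence onto it. So every coset $Kg$ lies in a single twisted conjugacy class. Thus $R(\varphi)$ is the Reidemeister number of $\psi$ on $\bar G$, which is $2$ by Lemma \ref{limit}.
\end{proof}

\end{document}
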